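\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dens}{\mathrm{Dens}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Jacobi structures and central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

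\begin{document}

\begin{abstract}
We study the continuous central extensions of Kirillov's local Lie algebras, that is, of the compactly supported sections of a Jacobi bundle $L$. We determine all of them, in terms of traces and of the Lie algebroid $J^1L$, when no leaf has dimension less than two. When one-dimensional leaves are allowed, we show that local cocycles have order at most three and classify them by an exact sequence. In particular we complete the computation for the transitive local Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the second continuous cohomology of the Lie algebra of a Jacobi manifold. We treat the known special cases and a large class of intransitive, singular ones by a single argument, which needs no normal form for the bracket. Below we explain the problem, what was known about it, and what is proved here.\\

\noindent\textbf{Local Lie algebras:} A Jacobi structure, or local Lie algebra of rank one, is a Lie bracket of differential order one on the sections of a line bundle $L\to M$ \cite{Kirillov,Lich78}. Poisson brackets, contact vector fields and vector fields on a curve are all of this kind. The bracket partitions $M$ into leaves, whose dimension may jump. Those of odd dimension are contact manifolds and those of even dimension are locally conformally symplectic.\\

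\noindent\textbf{Central extensions:} Let $\g=\Gamma_c(L)$. The problem is to compute the continuous cohomology $H^2(\g)$, which classifies the central extensions of $\g$ by $\R$. For a connected manifold consisting of one leaf, three cases have been settled:
\begin{itemize}
\item on the circle, $H^2(\g)$ is spanned by the Virasoro cocycle of Gelfand and Fuks \cite{GF};
\item on a symplectic manifold, $H^2(\g)\cong H^1(M;\R)$. The cocycles are due to Roger \cite{Roger}, and Janssens and Vizman proved that there are no others \cite{JV};
\item the Lie algebra of contact vector fields has recently been shown to be centrally closed \cite{contact}; the circle is the exception.
\end{itemize}
Related computations are those of Skryabin for modules of derivations of a commutative ring \cite{Skryabin}, of Ovsienko and Roger for extensions of the vector fields on the circle by densities \cite{OR}, and of Lichnerowicz for cochains that are assumed to be of order one \cite{Lich74}. We know of no published answer for locally conformally symplectic manifolds, nor for general Jacobi structures with leaves of varying dimension.\\

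\noindent\textbf{The first jet algebroid:} The bundle $J^1L$ is a Lie algebroid and $L$ is a representation of it \cite{Dazord,CS}. It follows that $J^1L$ also acts on the topological dual $\E_1$ of $\g$. Cocycles of order one on $\g$ are then the same as divergence-free $1$-cocycles of $J^1L$ with values in $\E_1$; we write $H^1_0(J^1L)$ for the space of their classes. Modulo forms of order one, every cocycle is invariant under $\g$. So the top symbol of a local cocycle of higher order is an invariant distribution, and one identity (Lemma \ref{lem:key}) shows that there are very few of these.\\

\noindent\textbf{The role of the leaves:} The outcome is governed by the leaves of small dimension.
\begin{itemize}
\item If there are no point leaves, every local cocycle has order at most three. Modulo $H^1_0(J^1L)$ its class is determined by an invariant cubic symbol, supported on the one-dimensional leaves, and a single obstruction decides which symbols occur (Theorem \ref{thm1}). The Virasoro and the affine Kac--Moody cocycles both arise in this way.
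\item If all leaves have dimension at least two, then $H^2(\g)=H^1_0(J^1L)\oplus\B$, where $\B$ is the space of skew forms that are traces in each variable (Theorem \ref{thm2}). No regularity is assumed.
\item If all leaves have the same odd dimension, then $H^2(\g)=0$, unless that dimension is one, in which case $H^2(\g)$ is the space of closed foliation currents. On a connected locally conformally symplectic manifold of dimension $2n$ with Lee form $\theta$, it is the first cohomology of $d+(n+1)\theta$ (Theorem \ref{thm3}).
\end{itemize}

\noindent\textbf{What is not covered:} The first exact sequence of Theorem \ref{thm1} holds for every Jacobi structure. We do not make its third term explicit for cocycles at point leaves, nor for non-local cocycles along one-dimensional leaves. Examples \ref{ex:point} and \ref{ex:nonlocal} show that the statements above fail in these two situations.\\

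\noindent\textbf{The content of this paper:} Section \ref{sec:jacobi} fixes the notation for Jacobi structures and their representations. Section \ref{sec:forms} introduces orders and symbols of bilinear forms, and Section \ref{sec:one} relates order one to the jet algebroid. Section \ref{sec:inv} analyses invariant symbols. Sections \ref{sec:local}, \ref{sec:nonlocal} and \ref{sec:appl} contain Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively.

\section{Jacobi structures and their representations}\label{sec:jacobi}

This section collects the background on Jacobi structures, with the examples that will be used later. Manifolds are Hausdorff and second countable, and $L^j$ is the $j$-th tensor power of $L$.

\begin{definition}
A \textbf{Jacobi structure} on $M$ is a real line bundle $L\to M$ with a Lie bracket $\{\cdot,\cdot\}$ on $\Gamma(L)$ that is a differential operator of order at most one in each argument. We put $\g=\Gamma_c(L)$.
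\end{definition}

In a local trivialization the bracket reads
\[ \{f,g\}=\Lambda(df,dg)+fR(g)-gR(f), \]
for a bivector field $\Lambda$ and a vector field $R$. Globally, $\Lambda$ is a section of $\wedge^2TM\otimes L^{-1}$, and each $a\in\Gamma(L)$ has a Hamiltonian vector field $X_a$ such that
\begin{equation}\label{eq:leibniz}
\{a,fb\}=f\{a,b\}+X_a(f)\,b,\qquad X_{fa}=fX_a+a\,\Lambda(df,\cdot).
\end{equation}
The vectors $X_a(x)$ span the tangent space of the \textbf{leaf} through $x$ \cite{Kirillov}. By the local formula this space is $\operatorname{im}\Lambda_x+\R R_x$. Hence
\begin{equation}\label{eq:rank}
\text{the leaf through $x$ has dimension at least two}\iff\Lambda_x\neq0 .
\end{equation}

\begin{example}\label{ex:lcs}
A locally conformally symplectic structure consists of a flat line bundle $L$ and a closed non-degenerate form $\omega\in\Omega^2(M;L)$. In flat local trivializations $\omega$ is symplectic, and the Poisson brackets glue to a Jacobi structure. Every Jacobi structure with a single leaf is either of this type or contact \cite{Kirillov}.
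\end{example}

\begin{example}\label{ex:curves}
If all leaves have dimension one, they form a foliation $\F$ and $\Lambda=0$. The map $a\mapsto X_a$ then identifies $L$ with $T\F$, and $\g$ with the compactly supported vector fields tangent to $\F$.
\end{example}

\begin{example}\label{ex:hom}
Let $\pi$ be a Poisson structure and $Z$ a vector field on a manifold $N$, with $\Lie_Z\pi=-\pi$. Then
\[ \{f,g\}=\pi(df,dg)+(f-Zf)\,\partial_tg-(g-Zg)\,\partial_tf \]
is a Jacobi bracket on $\R\times N$ and on $S^1\times N$ \cite{DLM}. There are no point leaves, and the one-dimensional leaves lie over the common zeros of $\pi$ and $Z$.
\end{example}

The next statement is taken from \cite[Section 3]{CS}; the algebroid goes back to \cite{Dazord}.

\begin{proposition}\label{prop:algebroid}
The bundle $J^1L$ has a unique Lie algebroid structure with anchor $\rho(j^1a)=X_a$ and bracket $[j^1a,j^1b]=j^1\{a,b\}$. It has a unique representation $\nabla$ on $L$ with $\nabla_{j^1a}b=\{a,b\}$.
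\end{proposition}

We also need the density bundle $\Dens$ of $M$. The following is the analogue of the canonical representation of a Poisson manifold \cite{ELW}.

\begin{lemma}
There is a unique representation of $J^1L$ on $\Dens$ with $\nabla_{j^1a}=\Lie_{X_a}$.
\end{lemma}

\begin{proof}
In local coordinates $\dv X_f=(\partial_j\Lambda^{ij})\,\partial_if+R(f)+f\dv R$, because the term $\Lambda^{ij}\partial_i\partial_jf$ vanishes. So $\Lie_{X_a}$ depends only on $j^1a$, and it extends $C^\infty(M)$-linearly to a $J^1L$-connection. The curvature is a tensor and vanishes on pairs $j^1a,j^1b$.
\end{proof}

Thus $E_j=L^{-j}\otimes\Dens$ is a representation of $J^1L$. Its generalized sections form the topological dual $\E_j$ of $\Gamma_c(L^j)$. By Stokes' theorem the action on $\E_j$ is dual to the action on $\Gamma_c(L^j)$; for example,
\[ \langle\nabla_{j^1a}\tau,b\rangle=-\langle\tau,\{a,b\}\rangle\qquad(\tau\in\E_1). \]
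We denote by $(C^\bullet(J^1L;\E_j),d_{\nabla})$ the Lie algebroid complex of generalized sections of $\wedge^\bullet(J^1L)^*\otimes E_j$, and by $H^\bullet(J^1L;\E_j)$ its cohomology. The elements of $H^0(J^1L;\E_1)$ are the \textbf{traces}: the continuous functionals on $\g$ that vanish on all brackets.

\section{Bilinear forms and their symbols}\label{sec:forms}

In this section we attach an order and a symbol to a bilinear form on $\g$.

By a \textbf{form} we mean a separately continuous bilinear map $\psi:\g\times\g\to\R$. By the Schwartz kernel theorem, this is a generalized section of $E_1\boxtimes E_1$ over $M\times M$. We call $\psi$ \textbf{local} if it is supported on the diagonal $\Delta$. For $f\in C^\infty(M)$ and $a\in\g$ we set
\[ (\delta_f\psi)(b,c)=\psi(b,fc)-\psi(fb,c),\qquad (a\cdot\psi)(b,c)=-\psi(\{a,b\},c)-\psi(b,\{a,c\}). \]

\begin{definition}
A form $\psi$ has \textbf{order at most $m$} if $\delta_{f_0}\cdots\delta_{f_m}\psi=0$ for all $f_0,\dots,f_m\in C^\infty(M)$.
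\end{definition}

The operator $\delta_f$ multiplies the kernel by $f(y)-f(x)$, and these functions locally generate the ideal $I$ of $\Delta$. So $\psi$ has order at most $m$ exactly when $I^{m+1}\psi=0$. Such a form is local. Conversely, a local form has finite order near each point, since distributions do.

If $I^{m+1}\psi=0$, then $\psi$ induces a functional on $I^m/I^{m+1}\cong\Gamma(S^mT^*M)$, twisted by $L^2$. This is the \textbf{symbol} $\sigma_m(\psi)$, the continuous functional on $\Gamma_c(S^mT^*M\otimes L^2)$ given by
\[ \sigma_m(\psi)(df_1\cdots df_m\otimes bc)=(\delta_{f_1}\cdots\delta_{f_m}\psi)(b,c). \]
For $m\geq1$ it vanishes if and only if $\psi$ has order at most $m-1$. Every continuous functional on $\Gamma_c(S^mT^*M\otimes L^2)$ is a symbol: this is clear in a chart, and one patches with a partition of unity. We therefore call such functionals \textbf{symbols of degree $m$}.

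The Lie algebra $\g$ acts on $S^mT^*M\otimes L^2$, by $\Lie_{X_a}$ on the first factor and by $\{a,\cdot\}$ on each copy of $L$. Dually, it acts on symbols.

\begin{lemma}\label{lem:forms}
Let $\psi$ be a form of order at most $m$.
\begin{enumerate}
\item If $\psi$ is skew and $m$ is even, or if $\psi$ is symmetric and $m$ is odd, then $\sigma_m(\psi)=0$.
\item The form $a\cdot\psi$ has order at most $m$, and $\sigma_m(a\cdot\psi)=a\cdot\sigma_m(\psi)$.
\item For every $\tau\in\E_1$, the form $(b,c)\mapsto\langle\tau,\{b,c\}\rangle$ has order at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the two factors of $M\times M$ acts on $I^m/I^{m+1}$ by $(-1)^m$, which gives (1). For (2), note that $a$ acts on kernels by a derivation of $E_1\boxtimes E_1$ over the vector field $(X_a,X_a)$. This field is tangent to $\Delta$, so it preserves $I$, and it induces $\Lie_{X_a}$ on $I/I^2\cong\Omega^1(M)$.

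For (3), equation \eqref{eq:leibniz} gives $\{b,fc\}-\{fb,c\}=X_b(f)c+X_c(f)b$. Applying $\delta_g$ to the right-hand side yields $\Lambda(dg,df)bc-\Lambda(dg,df)bc=0$.
\end{proof}

\section{Cochains of order one and the jet algebroid}\label{sec:one}

We now single out the part of the cohomology of $\g$ that is computed by $J^1L$.

Let $(C^\bullet,\partial)$ be the Chevalley--Eilenberg complex of separately continuous alternating cochains on $\g$ with real values, and let $H^\bullet(\g)$ be its cohomology. For compact $M$, separate and joint continuity agree. In low degrees,
\[ \partial\tau(a,b)=-\tau(\{a,b\}),\qquad \partial\psi(a,b,c)=-\sum_{\mathrm{cyclic}}\psi(\{a,b\},c), \]
and in all degrees we have Cartan's formula
\begin{equation}\label{eq:cartan}
a\cdot\psi=i_a\partial\psi+\partial\, i_a\psi .
\end{equation}

\begin{definition}
The spaces $C_1^k\subset C^k$ of \textbf{cochains of order one} are defined as follows. For $k\leq1$, $C_1^k=C^k$. The space $C_1^2$ consists of the skew forms of order at most one. For $k\geq3$, a cochain $\psi$ lies in $C_1^k$ if $i_a\psi\in C_1^{k-1}$ for all $a\in\g$.
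\end{definition}

By Lemma \ref{lem:forms}, each $C_1^k$ is stable under $\g$, and $\partial C^1\subset C_1^2$. Induction with \eqref{eq:cartan} then shows that $C_1^\bullet$ is a subcomplex.

A form has order at most one exactly when $c\mapsto\psi(\cdot,c)\in\E_1$ is a differential operator of order at most one. So these forms, skew or not, correspond bijectively to the elements $T\in C^1(J^1L;\E_1)$, through
\[ \psi_T(b,c)=\langle T(j^1c),b\rangle . \]
By Lemma \ref{lem:forms}(1), the symmetric part of $\psi_T$ has order zero. Hence there is a unique $\Div T\in\E_2$, the \textbf{divergence} of $T$, with
\[ \langle\Div T,bc\rangle=\psi_T(b,c)+\psi_T(c,b). \]

\begin{proposition}\label{prop:one}
The divergence induces a map
\[ \Div:H^1(J^1L;\E_1)\to H^0(J^1L;\E_2). \]
Denote its kernel by $H^1_0(J^1L)$. Then $T\mapsto\psi_T$ induces an isomorphism $H^1_0(J^1L)\cong H^2(C_1^\bullet)$.
\end{proposition}

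\begin{proof}
The sections $j^1a$ generate $\Gamma(J^1L)$ locally, so $d_\nabla T$ is determined by
\[ \langle d_\nabla T(j^1a,j^1c),b\rangle=(a\cdot\psi_T)(b,c)+\psi_T(\{c,b\},a). \]
The last term is skew in $b$ and $c$. So if $d_\nabla T=0$, the symmetric part of $\psi_T$ is invariant, that is, $\Div T\in H^0(J^1L;\E_2)$.

The form $\psi_T$ is skew if and only if $\Div T=0$. In that case the right-hand side above equals $-\partial\psi_T(b,a,c)$, so $T$ is closed if and only if $\psi_T$ is. Finally, $\psi_{d_\nabla\tau}=-\partial\tau$ for $\tau\in\E_1$. Thus coboundaries are divergence-free and correspond to coboundaries.
\end{proof}

\begin{remark}
This is a first order version of the exact sequence which, for any Lie algebra, relates $H^2(\g)$, $H^1(\g;\g^*)$ and the invariant symmetric forms; see \cite{NW}.
\end{remark}

\section{Invariant symbols}\label{sec:inv}

Here we show that invariant symbols can only be supported on leaves of dimension zero or one.

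\begin{lemma}\label{lem:key}
Let $\sigma$ be a $\g$-invariant symbol of degree $m\geq1$, defined on an open subset of $M$. Let $t$ be a function and let $a,b,c$ be compactly supported sections of $L$ on that subset. Put
\[ p_a=\sigma\big(X_a(t)\,dt^m\otimes bc\big),\quad p_b=\sigma\big(X_b(t)\,dt^m\otimes ac\big),\quad p_c=\sigma\big(X_c(t)\,dt^m\otimes ab\big). \]
Then $p_a=p_b=p_c$, and the common value is zero unless $m=3$.
\end{lemma}

\begin{proof}
Let $\varphi=dt^m\otimes bc$. Since $\Lambda$ is skew, \eqref{eq:leibniz} gives $X_{ta}(t)=tX_a(t)$. Therefore
\[ \Lie_{X_{ta}}dt=t\,\Lie_{X_a}dt+X_a(t)\,dt . \]
We also have $\{ta,b\}=t\{a,b\}-X_b(t)a$, and likewise for $c$. It follows that
\[ (ta)\cdot\varphi=t\,(a\cdot\varphi)+dt^m\otimes\big(mX_a(t)\,bc-X_b(t)\,ac-X_c(t)\,ab\big). \]
On the other hand,
\[ a\cdot(t\varphi)=t\,(a\cdot\varphi)+dt^m\otimes X_a(t)\,bc . \]
By invariance, $\sigma$ vanishes on both left-hand sides. Subtracting, we get
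\[ m\,p_a=p_a+p_b+p_c . \]
The same equation holds with $p_b$ or $p_c$ on the left. So the three numbers are equal, and $(m-3)p_a=0$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\sigma$ be an invariant symbol of degree $m\geq1$, defined near $x$. Then $\sigma$ vanishes near $x$ in each of the following cases:
\begin{enumerate}
\item $m\neq3$, and the leaf through $x$ is not a point;
\item $m=3$, and the leaf through $x$ has dimension at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in a chart around $x$, and recall that the $m$-th powers of the elements of any non-empty open subset of $T_x^*M$ span $S^mT_x^*M$.

In case (1), pick $a$ with $X_a(x)\neq0$. Then pick finitely many linear functions $t_i$ such that $X_a(t_i)(x)\neq0$ and the $dt_i^m$ span $S^mT^*_xM$. Near $x$, every section of $S^mT^*M\otimes L^2$ with small support is a sum of terms $X_a(t_i)\,dt_i^m\otimes b_ic_i$. By Lemma \ref{lem:key}, $\sigma$ vanishes on all of them.

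In case (2), apply $p_a=p_b$ with $b=fa$. By \eqref{eq:leibniz} this gives
\[ \sigma\big(a\Lambda(df,dt)\,dt^3\otimes ac\big)=0\qquad\text{for all } f,t,a,c. \]
By \eqref{eq:rank} we have $\Lambda_x\neq0$. Choose $a$ with $a(x)\neq0$, and linear functions $t_i,f_i$ such that $\Lambda_x(df_i,dt_i)\neq0$ and the $dt_i^3$ span $S^3T^*_xM$. We conclude as before.
\end{proof}

\begin{definition}
We denote by $\V$ the space of $\g$-invariant symbols of degree three on $M$.
\end{definition}

\section{From local cocycles to symbols}\label{sec:local}

We can now classify local cocycles. Coboundaries are local, so the classes of local cocycles form a subspace $H^2_\loc(\g)\subset H^2(\g)$. This is the degree two part of the diagonal cohomology of Gelfand and Fuks \cite{Fuks}.

\begin{maintheorem}\label{thm1}
Let $(L,\{\cdot,\cdot\})$ be a Jacobi structure on $M$.
\begin{enumerate}
\item There is an exact sequence
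\[ 0\to H^1_0(J^1L)\to H^2(\g)\to (C^2/C_1^2)^{\g}\to H^3(C_1^\bullet), \]
whose last map sends the class of $\psi$ to the class of $\partial\psi$.
\item A local cocycle has order at most three outside the point leaves. It has order at most one on the open set where the leaves have dimension at least two.
\item If there are no point leaves, there is an exact sequence
\[ 0\to H^1_0(J^1L)\to H^2_\loc(\g)\xrightarrow{\ \sigma_3\ }\V\to H^3(C_1^\bullet), \]
and the elements of $\V$ are supported on the union of the one-dimensional leaves.
\end{enumerate}
\end{maintheorem}

\begin{proof}
The quotient complex $Q^\bullet=C^\bullet/C_1^\bullet$ vanishes in degrees $0$ and $1$. So the long exact sequence reads
\[ 0\to H^2(C_1^\bullet)\to H^2(\g)\to H^2(Q^\bullet)\to H^3(C_1^\bullet), \]
and $H^2(Q^\bullet)$ consists of the classes of those $\psi\in C^2$ with $\partial\psi\in C_1^3$. This condition says that $i_a\partial\psi\in C_1^2$ for all $a$. Since $\partial\,i_a\psi$ always lies in $C_1^2$, formula \eqref{eq:cartan} shows that it is equivalent to
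\begin{equation}\label{eq:almost}
a\cdot\psi\in C_1^2\qquad\text{for all } a\in\g .
\end{equation}
Hence $H^2(Q^\bullet)=(C^2/C_1^2)^\g$. Together with Proposition \ref{prop:one}, this proves (1).

We prove (2) for every local $\psi\in C^2$ satisfying \eqref{eq:almost}; this includes the local cocycles. Near a given point $x$, the form $\psi$ has order at most $m$ for some $m\geq2$. By \eqref{eq:almost} and Lemma \ref{lem:forms}(2), the symbol $\sigma_m(\psi)$ is invariant. Suppose that the leaf through $x$ is not a point. If $m\geq4$, Proposition \ref{prop:support}(1) lowers the order by one on a smaller neighbourhood, so we may take $m=3$. If the leaf has dimension at least two, Proposition \ref{prop:support}(2) lowers the order to two, and Lemma \ref{lem:forms}(1) lowers it to one.

For (3), we have just seen that the local elements of $(C^2/C_1^2)^\g$ have order at most three. By Lemma \ref{lem:forms}(1), the map $\sigma_3$ is injective on the skew forms of order at most three, taken modulo $C_1^2$. It is also surjective, because skew-symmetrizing a form does not change a symbol of odd degree, and it is equivariant. So $\sigma_3$ identifies the local elements of $(C^2/C_1^2)^\g$ with $\V$. All elements of $C_1^2$ are local, so the sequence in (1) restricts to the sequence in (3). The statement about supports is Proposition \ref{prop:support}(2).
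\end{proof}

\begin{example}\label{ex:km}
In Example \ref{ex:hom}, let $N=\h^*$ be the dual of a finite-dimensional Lie algebra, with its linear Poisson structure and with $Z$ the Euler field. Write $f=f_0+f_1+\cdots$ for the Taylor expansion of $f\in C^\infty(S^1\times\h^*)$ along the leaf $S^1\times\{0\}$. Then $f\mapsto(f_0,f_1)$ is a homomorphism onto $\mathfrak X(S^1)\ltimes C^\infty(S^1,\h)$. So for each non-zero invariant symmetric form $\kappa$ on $\h$ we obtain two cocycles on $\g$,
\[ \int_{S^1} f_0'\,g_0''\,dt\qquad\text{and}\qquad\int_{S^1}\kappa(f_1,g_1')\,dt . \]
Both have order exactly three on $M$, the second because $f_1$ and $g_1$ are transverse derivatives. Up to constants, their symbols are $\partial_t^3$ and $\partial_t\,\kappa$, integrated over the leaf. Thus $\V$ contains the Virasoro and the Kac--Moody cocycles on an equal footing.
\end{example}

\begin{example}\label{ex:point}
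At point leaves the order is not bounded by any universal constant. On $\R$, take $\{f,g\}=x^r(fg'-gf')$. The functionals $f\mapsto f^{(k)}(0)$ with $k<r$ are traces. Hence, for $k+1<r$,
\[ \psi(f,g)=f^{(k)}(0)\,g^{(k+1)}(0)-f^{(k+1)}(0)\,g^{(k)}(0) \]
is a local cocycle of order $2k+1$.
\end{example}

\section{From non-local cocycles to traces}\label{sec:nonlocal}

In this section we remove the locality assumption when the leaves are large enough.

For $a\in\g$, let $\nabla^{(1)}_a$ and $\nabla^{(2)}_a$ denote the action of $j^1a$ on the first and on the second factor of $E_1\boxtimes E_1$. Operators acting on different factors commute.

\begin{definition}
A \textbf{bi-trace} on an open subset of $M\times M$ is a generalized section of $E_1\boxtimes E_1$ that is annihilated by all $\nabla^{(1)}_a$ and all $\nabla^{(2)}_a$. We denote by $\B$ the space of skew bi-traces on $M\times M$.
\end{definition}

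The elements of $\B$ are the skew forms with $\psi(\{a,b\},c)=0$ for all $a,b,c$. In particular they are cocycles, and $\B=0$ if $[\g,\g]$ is dense in $\g$.

\begin{maintheorem}\label{thm2}
If all leaves of $(M,L,\{\cdot,\cdot\})$ have dimension at least two, then every cocycle is uniquely the sum of a cocycle of order at most one and a skew bi-trace. Consequently
\[ H^2(\g)\cong H^1_0(J^1L)\oplus\B . \]
\end{maintheorem}

The proof uses two lemmas, which hold for any Jacobi structure.

\begin{lemma}\label{lem:off}
The restriction of a cocycle $\psi$ to $(M\times M)\setminus\Delta$ is a bi-trace.
\end{lemma}

\begin{proof}
By \eqref{eq:almost}, $a\cdot\psi=(\nabla_a^{(1)}+\nabla_a^{(2)})\psi$ vanishes outside $\Delta$. Near a point $(x,y)$ with $x\neq y$, replace $a$ by a section that agrees with it near $x$ and vanishes near $y$. This gives $\nabla^{(1)}_a\psi=0$ there. The second factor is treated in the same way.
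\end{proof}

\begin{lemma}\label{lem:tangent}
Let $K$ be a generalized section of $E_1\boxtimes E_1$ on an open set, annihilated by all $\nabla^{(2)}_b$ and supported in a submanifold $Y$. Suppose that at each point of $Y$ some vector $(0,X_b)$ is not tangent to $Y$. Then $K=0$.
\end{lemma}

\begin{proof}
Near a point of $Y$, take such a $b$. Choose a flow box for $X_b$ and a trivialization of $E_1$ in which $\nabla_{j^1b}$ is a coordinate derivative. Then $K$ is constant along the flow lines of $(0,X_b)$, so its support is a union of flow lines. These are not contained in $Y$, so the support is empty there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:tangent} with $Y=\Delta$, a bi-trace supported on the diagonal is zero. This gives the uniqueness of the decomposition. It also shows that a bi-trace has at most one extension across any part of $\Delta$.

Let $\psi$ be a cocycle and let $K$ be its restriction to the complement of $\Delta$. We claim that $K$ extends to a bi-trace on $M\times M$. By uniqueness, it suffices to extend it near each point of $\Delta$.

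Pick $a\in\g$ with $X_a\neq0$ at the given point. Choose a flow box $U=(-2,2)\times N$ centred at that point, with coordinates $(t,y)$, and a trivialization of $E_1$ over $U$, such that $\nabla_{j^1a}=\partial_t$. Put $U'=(-1,1)\times N$, and write $(t,y,t',y')$ for the points of $U\times U'$. The slab
\[ S=\{t<-1\}\subset U\times U' \]
does not meet $\Delta$, and $K|_S$ is independent of $t$. Let $\tilde K$ be the extension of $K|_S$ to $U\times U'$ that is independent of $t$. Each $\nabla^{(2)}_b\tilde K$ is independent of $t$ and vanishes on $S$, so it vanishes everywhere.

The open set $\{y\neq y'\}$ is a union of complete $t$-segments that avoid $\Delta$. On it, $K-\tilde K$ is independent of $t$ and vanishes on $S$, hence is zero. So on $(U\times U')\setminus\Delta$ the difference $K-\tilde K$ is supported in $Y=\{y=y'\}$. The leaves have dimension at least two, so at every point some $X_b$ is not proportional to $\partial_t$. Then $(0,X_b)$ is not tangent to $Y$, and Lemma \ref{lem:tangent} gives $K=\tilde K$ outside $\Delta$.

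It follows that each $\nabla^{(1)}_b\tilde K$ is supported on $\Delta$. It is annihilated by all $\nabla^{(2)}_c$, so it vanishes by the same lemma. Hence $\tilde K$ is a bi-trace, and the claim is proved.

The global extension $\tilde K$ is skew by uniqueness, so it lies in $\B$. The difference $\psi-\tilde K$ is a local cocycle, and it has order at most one by Theorem \ref{thm1}(2). Since coboundaries have order at most one, the formula for $H^2(\g)$ follows from Proposition \ref{prop:one}.
\end{proof}

\begin{example}\label{ex:nonlocal}
The extension across $\Delta$ can fail along one-dimensional leaves. In Example \ref{ex:hom}, take $M=\R\times\R$, $\pi=0$ and $Z=2y\,\partial_y$. Writing $f=f_0(t)+yf_1(t)+O(y^2)$, one finds $\{f,g\}_1=(f_0g_1-g_0f_1)'$. The form
\[ \psi(f,g)=\iint\sgn(t-t')\,f_1(t)\,g_1(t')\,dt\,dt' \]
satisfies $\psi(\{f,g\},h)=-2\int(f_0g_1-g_0f_1)h_1\,dt$, so it is a cocycle. It is not the sum of a local form and a bi-trace, because bi-traces on $M\times M$ are independent of $t$.
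\end{example}

\section{Contact leaves and locally conformally symplectic manifolds}\label{sec:appl}

We end with three cases in which the answer is a classical invariant of $M$.

For a foliation $\F$ by curves, a \textbf{closed foliation current} is a continuous functional on $\Gamma_c(T^*\F)$ that vanishes on the leafwise differentials $d_\F f$, for $f\in C^\infty_c(M)$. For a locally conformally symplectic manifold of dimension $2n$, the density $|\omega^n|$ identifies $\Dens$ with $|L|^{-n}$. So $E_1=L^{-1}\otimes|L|^{-n}$ is a flat line bundle.

\begin{maintheorem}\label{thm3}
Let $(L,\{\cdot,\cdot\})$ be a Jacobi structure on $M$.
\begin{enumerate}
\item If all leaves have the same odd dimension $2n+1\geq3$, then $H^2(\g)=0$.
\item If all leaves have dimension one, then $H^2(\g)$ is isomorphic to the space of closed foliation currents. The current $\mu$ corresponds to the cocycle
\[ \psi_\mu(X,Y)=\mu(\dv X\;d_\F\dv Y), \]
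where $\dv$ is taken with respect to any positive leafwise density.
\item If $M$ is connected and locally conformally symplectic of dimension $2n\geq2$, then $H^2(\g)\cong H^1(M;E_1)$. A closed form $\eta\in\Omega^1(M;E_1)$ corresponds to the cocycle
\[ \psi_\eta(b,c)=\int_M b\,\eta(X_c). \]
\end{enumerate}
\end{maintheorem}

In (3), suppose that $L$ is trivial as a line bundle and that $d\omega=\theta\wedge\omega$, with $\theta$ closed. Then $H^1(M;E_1)$ is the first cohomology of $d+(n+1)\theta$. For $\theta=0$ this recovers the result of \cite{JV}, and part (1) contains the contact case of \cite{contact} for continuous cocycles. Part (2) is the smooth counterpart of the rank one case of \cite{Skryabin}.

Parts (1) and (2) rest on the following vanishing result.

\begin{lemma}\label{lem:acyclic}
If all leaves have the same odd dimension $2n+1\geq1$, then $H^\bullet(J^1L;\E_1)=0$. The same holds over every open subset of $M$.
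\end{lemma}

\begin{proof}
Let $J:\wedge^2J^1L\to L$ be the skew pairing with $J(j^1a,j^1b)=\{a,b\}$, and let $\mathcal K$ be its kernel. The bundle $(J^1L)^*\otimes L$ is the bundle of derivations of $L$, and $J$ corresponds to the map $\alpha\mapsto\nabla_\alpha$.

The image of this map has even rank. It projects onto the tangent spaces of the leaves, with kernel contained in $\R\,\mathrm{id}_L$. As the leaves have odd dimension, the image has constant rank $2n+2$ and contains $\mathrm{id}_L$. Therefore:
\begin{itemize}
\item there is a section $e\in\Gamma(J^1L)$ with $\nabla_e=\mathrm{id}_L$, and so $\rho(e)=0$;
\item $\mathcal K=\nu^*\otimes L\subset T^*M\otimes L$, where $\nu^*$ is the conormal bundle of the leaves;
\item $\ker\rho=\R e\oplus\mathcal K$.
\end{itemize}

Fix $x\in M$ and $w\in\g$ with $j^1_xw=e(x)$. Since $X_w(x)=0$, the operator $\{w,\cdot\}$ induces an endomorphism $D$ of $J^1_xL$. We compute its trace in two ways.

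First, the Jacobi identity gives $J(D\alpha,\beta)+J(\alpha,D\beta)=J(\alpha,\beta)$. So $D$ preserves $\mathcal K_x$ and has trace $n+1$ on the quotient. Moreover $D$ is the identity on $\mathcal K_x$, because $X_w$ annihilates the local first integrals of the foliation. Hence
\[ \operatorname{tr}D=(n+1)+(\dim M-2n-1). \]
Second, the exact sequence $0\to T^*_xM\otimes L_x\to J^1_xL\to L_x\to0$ gives
\[ \operatorname{tr}D=\dv X_w(x)+\dim M+1 . \]
Thus $\dv X_w(x)=-(n+1)$, and $\nabla_e$ acts on $E_1=L^{-1}\otimes\Dens$ as the scalar $-(n+2)$.

Since $\rho(e)=0$, the operator $[e,\cdot]$ is a bundle endomorphism of $J^1L$ with image in $\ker\rho$. It annihilates $e$, and on $\mathcal K_x$ it agrees with $D$. So its eigenvalues lie in $\{0,1\}$. Consequently $\Lie_e=d_\nabla i_e+i_ed_\nabla$ acts on $C^k(J^1L;\E_1)$ as a smooth bundle endomorphism whose eigenvalues are at most $-(n+2)$. It is therefore an invertible chain map that is homotopic to zero, and the complex is acyclic.
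\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume first that all leaves have dimension $2n+1$. By Lemma \ref{lem:acyclic}, there are no non-zero traces on any open subset. Testing a bi-trace in one variable produces a trace in the other, so there are no non-zero bi-traces either. By Lemma \ref{lem:off}, all cocycles are local. Lemma \ref{lem:acyclic} also gives $H^1_0(J^1L)=0$. So, by Theorem \ref{thm1}(3), the map $\sigma_3:H^2(\g)\to\V$ is injective. If $n\geq1$, then $\V=0$ by Proposition \ref{prop:support}(2). This proves (1).\\

For (2), identify $L$ with $T\F$ as in Example \ref{ex:curves}. Restriction to the leaves is a $\g$-equivariant surjection
\[ r:S^3T^*M\otimes L^2\to T^*\F . \]
We show that every $\sigma\in\V$ factors through $r$. In a flow box with coordinates $(t,y^1,\dots,y^q)$, let $X=\partial_t$ and use $X$ to trivialize $L$. Let $i_X$ be the derivation of the symmetric algebra given by contraction with $X$. For a compactly supported section $\varphi$ we have
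\[ (y^iX)\cdot\varphi-X\cdot(y^i\varphi)=dy^i\; i_X\varphi . \]
So $\sigma$ vanishes on the right-hand side. As $i_X:S^3T^*M\to S^2T^*M$ is onto, these sections span the kernel of $r$. Hence $\sigma=\mu\circ r$ for a continuous functional $\mu$ on $\Gamma_c(T^*\F)$. Since $\Lie_Y\zeta=d_\F(\zeta(Y))$ for $Y\in\g$ and $\zeta\in\Gamma_c(T^*\F)$, invariance of $\sigma$ means exactly that $\mu$ is closed.

Conversely, let $\mu$ be closed. Then $(f,g)\mapsto\mu(f\,d_\F g)$ is a skew $\g$-invariant form on $C_c^\infty(M)$, and $\dv:\g\to C_c^\infty(M)$ is a $1$-cocycle. So $\psi_\mu$ is a $2$-cocycle. In a flow box, $\psi_\mu(fX,gX)$ equals $\mu(\partial_tf\,\partial_t^2g\,dt)$ up to terms of lower order. Its symbol is thus $-6\,\mu\circ r$, and $\sigma_3$ is onto. This proves (2).\\

For (3) we apply Theorem \ref{thm2}. Here $\nabla_{j^1a}$ acts on $E_1$ as the flat connection in the direction $X_a$, and the fields $X_a$ span $TM$. So a bi-trace is a flat section of $E_1\boxtimes E_1$. Since $M$ is connected, it is a multiple of $\tau\otimes\tau$ for a flat section $\tau$ of $E_1$. It is therefore symmetric, and $\B=0$.

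It remains to compute $H^1_0(J^1L)$, by the same local calculation as in the symplectic case \cite{JV}. In a flat local trivialization of $L$, the bracket is the Poisson bracket of a symplectic form $\omega$, with bivector $\pi$. We use $|\omega^n|$ to identify $\E_1$ with generalized functions. An element $T\in C^1(J^1L;\E_1)$ is then an operator $T(g)=Y(g)+\lambda g$, where the vector field $Y$ and the function $\lambda$ have distributional coefficients. It is closed if and only if
\[ T\{f,g\}=\{Tf,g\}+\{f,Tg\}. \]
Taking $f=1$ shows that $\lambda$ is locally constant. The equation then becomes $\Lie_Y\pi=\lambda\pi$, that is, $\Lie_Y\omega=-\lambda\omega$. In particular $\dv Y=-n\lambda$, and so
\[ \langle\Div T,fg\rangle=\int\big(Y(fg)+2\lambda fg\big)\,|\omega^n|=(n+2)\int\lambda fg\,|\omega^n| . \]
Thus $T$ is a divergence-free cocycle if and only if $\lambda=0$ and $i_Y\omega$ is closed. Globally, this says that $T=\eta\circ\rho$ for a closed generalized $1$-form $\eta$ with values in $E_1$. Coboundaries correspond to exact forms. Generalized forms and smooth forms compute the same cohomology, so $H^1_0(J^1L)\cong H^1(M;E_1)$.
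\end{proof}

By Example \ref{ex:lcs}, Theorem \ref{thm3} covers every Jacobi structure with a single leaf. On a connected curve, the closed foliation currents are the multiples of integration. We obtain the complete list for the transitive local Lie algebras.

\begin{corollary}
Let $M$ be a connected Jacobi manifold of positive dimension that consists of one leaf. Then
\[ H^2(\g)\cong\begin{cases}
\R & \text{if }\dim M=1,\\
0 & \text{if }\dim M=2n+1\geq3,\\
H^1(M;L^{-1}\otimes|L|^{-n}) & \text{if }\dim M=2n .
\end{cases} \]
\end{corollary}

\end{document}
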